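\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Dy}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Xb}{\mathbf X}
\newcommand{\di}{\mathrm d}

\begin{document}
\title{Duals of monotone Markov processes\\ without monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Sturm and Swart constructed a set-valued pathwise dual for Markov processes on
finite partially ordered sets whose generator is representable in monotone
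maps. We show that neither representability nor finiteness is needed for such
a dual to exist. On any ordered Polish space that is approximable from below,
a stochastically continuous Markov process has a dual with values in the
closed decreasing sets if and only if it is monotone and upper semicontinuous.
This covers all monotone Feller processes on countable partially ordered sets,
on $\R^d$, and on $\{0,1\}^\Lambda$.

The duality can always be realized pathwise for one dual trajectory and all
forward trajectories together. Examples show that this fails for two dual
trajectories, and that the assumption on the space cannot be dropped. We also
answer a question of Sturm and Swart: additive representability is necessary
for Siegmund-type duality on a finite lattice precisely when the lattice is
totally ordered.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine which Markov processes on a partially
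ordered space have a dual that takes values in the decreasing sets, and to
what extent such a duality holds path by path.

On the half-line the answer is classical. Siegmund \cite{Sie76} showed that a
dual exists exactly when the process is monotone and has a one-sided
continuity property, and Clifford and Sudbury \cite{CS85} gave a pathwise
construction. For partial orders, the general results start from random
monotone maps. Gray \cite{Gra86} treated attractive spin systems, and
B{\l}aszczyszyn and Sigman \cite{BS99} treated monotone recursions in discrete
time. Sturm and Swart \cite{SS18} covered every finite partially ordered set,
under the hypothesis that the generator is \emph{monotonically representable},
i.e., of the form
\begin{equation}\label{rep}
Gf=\sum_m r_m(f\circ m-f)
\end{equation}
with rates $r_m\geq0$ and monotone maps $m$. They also treated particle
systems built from local monotone maps with summable rates. For such systems,
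assuming that the zero configuration is a trap, Latz and Swart \cite{LS23}
constructed the dual for infinite initial states. Duals on $\R^d$ with values
in the orthants, which require more than monotonicity, are studied in
\cite{KL13}.

Representability is a real restriction. Fill and Machida \cite{FM01} showed
that it does not follow from monotonicity. Completing work of Dai Pra, Louis
and Minelli \cite{DLM10}, Machida \cite{Mac24} proved that in continuous time
the two notions agree only on acyclic partially ordered sets and on two
exceptional families. We obtain the following results.

\begin{itemize}
\item[I] Siegmund's necessary and sufficient condition remains valid, with a
set-valued dual, on every ordered Polish space that is approximable from
below. No generator, representation in maps, or summability condition is
needed. Without an assumption on the space, the statement is false.
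\item[II] Every duality with a $\{0,1\}$-valued duality function, in
particular the one in Point~I, holds pathwise for any one dual trajectory
and all forward trajectories together.
\item[III] On every finite lattice that is not totally ordered, some process
has a dual with respect to $1_{\{x\leq y\}}$ without being additively
representable. This settles a question raised in \cite[Section~2.4]{SS18}.
\end{itemize}

The pathwise statement in Point~II is weaker than the duality of flows in
\cite{SS18}, which involves all dual trajectories at once. This is
unavoidable: for a monotone process on eight states, already two dual
trajectories are too many, however the dual is chosen.

Several ingredients come from earlier work. Our discrete-time approximation
is the evolving set process of Morris and Peres \cite{MP05}, which is closely
related to the duals of Diaconis and Fill \cite{DF90}. Random maps whose law
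depends on the current dual state are used by Miclo \cite{Mic20} to construct
intertwinings; see \cite{ACM24} for set-valued duals of Brownian motion. The
Markov property of our dual is obtained by Krylov's selection method
\cite{Kry73}, \cite[Chapter~12]{SV79}. The main observation that makes this
possible is that monotonicity gives all candidate duals a common modulus of
continuity in probability, from below in space and from the left in time.

Section~\ref{S:main} contains the results, Section~\ref{S:ex} the examples and
counterexamples, and Section~\ref{S:proofs} the proofs.

\section{Main results}\label{S:main}

\subsection{Duality along a trajectory}

Let $X$ and $Y$ be Markov processes on standard Borel spaces $S$ and $R$. By
this we mean that we are given semigroups of probability kernels
$(P_t)_{t\geq0}$ and $(Q_t)_{t\geq0}$, with $P_0$ and $Q_0$ the identity. We
assume no path regularity. The processes are \emph{dual} with respect to a
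bounded measurable $\psi:S\times R\to\R$ if
\begin{equation}\label{dual}
\int P_t(x,\di z)\,\psi(z,y)=\int Q_t(y,\di w)\,\psi(x,w)
\qquad(x\in S,\ y\in R,\ t\geq0).
\end{equation}
We call kernels $K$ on $S$ and $L$ on $R$ \emph{dual in law} if, for all
$x,y$, the law of $\psi(\,\cdot\,,y)$ under $K(x,\cdot\,)$ equals the law of
$\psi(x,\cdot\,)$ under $L(y,\cdot\,)$. If $\psi$ is $\{0,1\}$-valued, then
(\ref{dual}) says exactly that $P_t$ and $Q_t$ are dual in law.

We call $Y$ a \emph{trajectory dual} of $X$ if for each $y\in R$ there is a
probability space carrying a copy $(Y_t)_{t\geq0}$ of $Y$ started in $y$ and,
for every $s\leq0$ and $x\in S$, a copy $(X^{s,x}_t)_{t\in[s,0]}$ of $X$
started at time $s$ in $x$, such that for all $s\leq t\leq0$ and $x\in S$:
\begin{itemize}
\item[(T1)] $\psi(X^{s,x}_t,Y_{-t})=\psi(x,Y_{-s})$ a.s.
\item[(T2)] $(X^{s,x}_r)_{r\in[s,t]}$ is independent of $(Y_r)_{r\in[0,-t]}$.
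\end{itemize}
So $Y$ runs backwards from time zero, and the duality function keeps its value
along each forward trajectory. These are the properties that the dual flows of
\cite{SS18} provide for a fixed dual initial state. See
\cite[Section~4]{JK14} for other notions of pathwise duality.

\begin{theorem}[Duality along a trajectory]\label{T:traj}
The process $Y$ is a trajectory dual of $X$ if and only if $P_t$ and $Q_t$ are
dual in law for all $t\geq0$. In particular, every dual with respect to a
$\{0,1\}$-valued function is a trajectory dual. If $S$ is countable, the
coupling can be chosen so that the maps $\Xb_{s,t}(x):=X^{s,x}_t$ satisfy
$\Xb_{t,u}\circ\Xb_{s,t}=\Xb_{s,u}$ a.s.\ for each $s\leq t\leq u\leq0$.
\end{theorem}

\subsection{Monotone systems duality}

Let $S$ be a Polish space with a partial order. Write
$\{z\}^\uparrow:=\{x:x\geq z\}$ and $\{z\}^\downarrow:=\{x:x\leq z\}$. A set is
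\emph{increasing} (\emph{decreasing}) if with each $z$ it contains
$\{z\}^\uparrow$ (respectively $\{z\}^\downarrow$). Let $O_z$ be the largest
open increasing subset of $\{z\}^\uparrow$, and write $z\ll x$ if $x\in O_z$.
This is modelled on the way-below relation of domain theory \cite{GHK03}. We
call $S$ \emph{approximable from below} if
\begin{itemize}
\item[(A)] every $x\in S$ is the limit of a sequence of points $z_n\ll x$.
\end{itemize}
The following spaces satisfy (A).
\begin{itemize}
\item Every finite or countable partially ordered set with the discrete
topology, since there $x\ll x$.
\item Real intervals, $\R^d$ with the product order, and every separable
Banach space ordered by a cone with an interior point $c$ (take $z_n=x-c/n$).
\item Countable products of spaces that satisfy (A) and have a least element
$0$. Indeed, $z\ll x$ if $z(i)\ll x(i)$ for finitely many $i$ and $z(i)=0$ for
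all other $i$. Examples are $\{0,1\}^\Lambda$, $\N^\Lambda$ and
$[0,\infty)^\Lambda$.
\end{itemize}

Let $\Hi$ be the space of closed decreasing subsets of $S$, with the
$\sigma$-field generated by the maps $B\mapsto1_B(x)$, and put
\begin{equation}
\phi(x,B):=1_B(x)\qquad(x\in S,\ B\in\Hi).
\end{equation}
Under (A), the space $\Hi$ is standard Borel and $\phi$ is measurable
(Lemma~\ref{L:code}). For finite $S$, this is the duality function of
\cite[Section~2.5]{SS18}, where a decreasing set is encoded by a set that
generates it.

\begin{theorem}[Monotone systems duality]\label{T:main}
Let $S$ be approximable from below, and let $X$ be a Markov process on $S$
such that $[0,\infty)\ni t\mapsto P_t(x,\cdot\,)$ is weakly continuous for each
$x$. Then the following are equivalent.
\begin{enumerate}
\item For all $t\geq0$ and $B\in\Hi$, the function $x\mapsto P_t(x,B)$ is
nonincreasing and upper semicontinuous.
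\item There is a Markov process on $\Hi$ that is dual to $X$ with respect
to $\phi$.
\item There is a Markov process on $\Hi$ that is a trajectory dual of $X$ with
respect to $\phi$.
\end{enumerate}
\end{theorem}

Call $X$ a \emph{Feller} process if $(t,x)\mapsto P_t(x,\cdot\,)$ is weakly
continuous. Upper semicontinuity is then automatic. For a closed order, what
remains of (i) is the usual stochastic monotonicity \cite{KKO77}. On all the
spaces listed above, with closed orders, \emph{a Feller process therefore has
a dual with respect to $\phi$ if and only if it is monotone.}

\subsection{Finite state spaces}

For finite $S$ the dual can be given explicitly, and the pathwise relation
holds at all times simultaneously.

\begin{theorem}[Finite monotone systems]\label{T:fin}
Let $G$ be the generator of a monotone Markov process $X$ on a finite partially
ordered set $S$. Choose $\lambda>2\max_x|G(x,x)|$ and put $K:=1+G/\lambda$. Let
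$Y$ be the process that at rate $\lambda$ jumps from $B$ to
$\{x:K(x,B)\geq U\}$, where $U$ is a fresh uniform variable on $[0,1]$. Then
$Y$ takes values in $\Hi$ and is dual to $X$. For each initial state in $\Hi$,
it can be coupled with random maps $(\Xb_{s,t})_{s\leq t\leq0}$ on $S$ such that
each $t\mapsto\Xb_{s,t}(x)$ is a (left-continuous) Markov process with
generator $G$ started in $x$, and almost surely
\begin{equation}\label{finflow}
\Xb_{t,u}\circ\Xb_{s,t}=\Xb_{s,u}\quad\mbox{and}\quad
\Xb_{s,t}^{-1}(Y_{-t})=Y_{-s}\qquad\mbox{for all }s\leq t\leq u\leq0.
\end{equation}
\end{theorem}

As in \cite{SS18}, the dual thus evolves by taking inverse images under a flow.
The difference is that the maps need not be monotone, and the flow need not
have independent increments.

\subsection{Additive systems duality}

A map $m$ between finite lattices is \emph{additive} if $m(0)=0$ and
$m(x\vee y)=m(x)\vee m(y)$. A process is \emph{additively representable} if
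(\ref{rep}) holds with additive maps. Sturm and Swart \cite[Section~2.4]{SS18}
proved that such a process has a dual on the same lattice with respect to
$1_{\{x\leq y\}}$, and asked whether the converse holds.

\begin{theorem}[Duality versus additivity]\label{T:add}
For a finite lattice $S$, the following are equivalent.
\begin{enumerate}
\item Every Markov process on $S$ (given by a generator) that has a dual on $S$
with respect to $1_{\{x\leq y\}}$ is additively representable.
\item $S$ is totally ordered.
\end{enumerate}
\end{theorem}

By Theorem~\ref{T:traj}, the duals that do not come from additive maps are
nevertheless trajectory duals.

\subsection{Some open problems}

The dual in Theorem~\ref{T:main} comes from a selection argument. We do not
know when it can be chosen to be a Feller process, as it is in \cite{LS23}. On
infinite spaces, we prove (T1) almost surely for each fixed pair of times, and
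it would be good to have conditions under which the null set can be chosen
independently of the times. Finally, for a monotone particle system of finite
range, we do not know whether the dual can be kept in the space of sets that
depend on finitely many sites.

\section{Examples}\label{S:ex}

\subsection{Siegmund's duality}

For $S=[0,\infty)$, the space $\Hi$ consists of $\emptyset$, $S$ and the
intervals $[0,y]$, and $\phi(x,[0,y])=1_{\{x\leq y\}}$. The equivalence of (i)
and (ii) in Theorem~\ref{T:main} is then Siegmund's theorem for stochastically
continuous processes. For $S=\R^d$, we obtain a dual for every monotone Feller
process, whether or not it comes from a stochastic differential equation.

\subsection{Interacting particle systems}

Let $S=T^\Lambda$, where $\Lambda$ is countable and $T$ is a finite partially
ordered set with a least element. (If $T$ has a greatest element instead, as in
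\cite[Section~5.2]{SS18}, reverse the order.) After taking complements,
$\Hi\setminus\{\emptyset\}$ is the dual state space of \cite{LS23}.
Theorem~\ref{T:main} gives a dual, started in any element of $\Hi$, for every
monotone Feller process on $S$.

The states $\emptyset$ and $S$ are traps for the dual. If $S$ has a least
element $\underline0$ and a greatest element $\underline1$, then
\begin{equation}
P_t(\underline0,B)-P_t(\underline1,B)
=Q_t\big(B,\Hi\setminus\{\emptyset,S\}\big).
\end{equation}
Hence the lower and upper invariant laws of $X$ coincide if and only if the
dual is eventually trapped from each $B$ that depends on finitely many sites.
This criterion is familiar for representable systems, and it now holds for all
monotone ones.

\subsection{Two dual trajectories}

Let $\{0,a,b,1\}$ be the diamond, in which $a$ and $b$ are incomparable. Let
$S$ consist of this diamond and a second copy $\{\hat0,\hat a,\hat b,\hat1\}$
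placed entirely above it. Let $K(x,\cdot\,)$ be uniform on
\begin{equation}
\{\hat0,\hat a\},\quad\{\hat0,\hat1\},\quad\{\hat a,\hat b\},\quad
\{\hat a,\hat1\}\qquad\mbox{for }x=0,\ a,\ b,\ 1\mbox{ respectively},
\end{equation}
and let $K(x,\cdot\,)=\delta_{\hat1}$ on the upper copy. The kernel $K$ is
monotone, and hence so is the process with generator $K-1$. The four measures
come from \cite[Example~1.1]{FM01}; they are used in continuous time in
\cite{Mac24}. Put $B_1:=\{\hat a\}^\downarrow$ and $B_2:=\{\hat b\}^\downarrow$.

\begin{proposition}[Two dual trajectories are too many]\label{P:two}
For small $t>0$, there are no random variables $X^x$ with laws
$P_t(x,\cdot\,)$ and random decreasing sets $Y^1,Y^2$ such that
$\phi(X^x,B_i)=\phi(x,Y^i)$ a.s.\ for all $x\in S$ and $i=1,2$.
\end{proposition}

\subsection{A monotone process without a dual}

Let $\T:=\R/\mathbb Z$ and $S:=\T\cup\{\bot,\top\}$. The points $\bot$ and
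$\top$ are isolated and are the least and greatest elements, and distinct
points of $\T$ are incomparable. This is a compact metrizable lattice with a
closed order. Let $\kappa$ be the law of $\sum_{n\geq1}\epsilon_n5^{-n}$, where
the $\epsilon_n$ are independent and uniform on $\{0,1\}$. Extend $\kappa$
periodically to $\R$ and set $\kappa_t(x):=\kappa([x,x+t])$. Let $\bot$ and
$\top$ be traps, and put
\begin{equation}\label{cantor}
P_t(x,\cdot\,):=e^{-\kappa_t(x)}\delta_{x+t}+(1-e^{-\kappa_t(x)})\delta_\top
\qquad(x\in\T).
\end{equation}
The process is monotone, and it is Feller because $\kappa$ has no atoms.

\begin{proposition}[Condition (A) cannot be dropped]\label{P:none}
The process in (\ref{cantor}) has no dual with respect to any measurable
$\psi:S\times R\to\{0,1\}$ such that
$\psi(\,\cdot\,,y)=1_{S\setminus\{\top\}}$ for some $y\in R$.
\end{proposition}

Since $S\setminus\{\top\}$ is closed and decreasing, this excludes a dual on
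$\Hi$, and also on any larger measurably parametrized family of sets.

\subsection{A dual pair that is not additive}\label{S:pair}

On the subsets of $\{1,2\}$, let $G$ and $H$ be the generators with the
following jumps, each of rate one:
\begin{equation}\label{pair}
\begin{array}{llll}
G:&\{1\}\mapsto\{2\},&\{2\}\mapsto\{1\},&\{1,2\}\mapsto\{2\},\\[3pt]
H:&\{1\}\mapsto\emptyset,&\{1\}\mapsto\{1,2\},&\{2\}\mapsto\{1\}.
\end{array}
\end{equation}

\begin{lemma}[Two sites]\label{L:pair}
The processes in (\ref{pair}) are dual with respect to
$1_{\{x\cap y=\emptyset\}}$, but $G$ is not additively representable.
\end{lemma}

\section{Proofs}\label{S:proofs}

\subsection{Overview}

Theorems~\ref{T:traj} and \ref{T:fin} are proved in Section~\ref{S:coup}.
Theorem~\ref{T:main} is proved in Sections~\ref{S:sets}--\ref{S:select}: we
express duality as a martingale problem, show that its solutions form nonempty
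compact sets, and select a Markov family. Propositions~\ref{P:two} and
\ref{P:none} are proved in Section~\ref{S:counter}, and Lemma~\ref{L:pair} and
Theorem~\ref{T:add} in Section~\ref{S:addproof}.

\subsection{Construction of the coupling}\label{S:coup}

\begin{lemma}[Discrete time]\label{L:disc}
For $k\geq1$, let $K_k$ and $L_k$ be kernels that are dual in law. For each
$y\in R$, there exist a Markov chain $(W_k)_{k\geq0}$ with $W_0=y$ and
successive kernels $L_1,L_2,\ldots$, and jointly measurable random maps
$M_k:S\to S$, with the following property. For all $n\geq0$ and $x\in S$, the
variables $Z_n:=x$ and $Z_{k-1}:=M_k(Z_k)$ $(1\leq k\leq n)$ satisfy:
\begin{enumerate}
\item $Z_n,\ldots,Z_0$ is a Markov chain with successive kernels
$K_n,\ldots,K_1$.
\item $(Z_n,\ldots,Z_k)$ is independent of $(W_0,\ldots,W_k)$ for each $k$.
\item Almost surely, $\psi(Z_k,W_k)$ does not depend on $k$.
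\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ have law $K_k(x,\cdot\,)$. On standard Borel spaces, the conditional
law of $Z$ given $\psi(Z,w)=v$ can be chosen measurably in $(x,w,v)$. It can
then be written as the law of $f_k(x,w,v,U)$, with $f_k$ measurable and $U$
uniform on $[0,1]$. (These are the disintegration and randomization of kernels,
see \cite{Kal21}.) Let $(W_k)$ be the stated chain, let $U_1,U_2,\ldots$ be
independent uniform variables that are independent of it, and set
\[
M_k(x):=f_k\big(x,W_{k-1},\psi(x,W_k),U_k\big),\qquad
\Gi_k:=\sigma(W_j,U_j:1\leq j\leq k).
\]
Fix $x$ and condition on $\Gi_{k-1}$, with $W_{k-1}=w$. By duality in law,
$\psi(x,W_k)$ is distributed as $\psi(Z,w)$. Hence the pair
$(\psi(x,W_k),M_k(x))$ is distributed as $(\psi(Z,w),Z)$. This shows that
\begin{equation}\label{step}
\begin{array}{l}
M_k(x)\mbox{ has law }K_k(x,\cdot\,)\mbox{ and is independent of }\Gi_{k-1},\\[3pt]
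\psi(M_k(x),W_{k-1})=\psi(x,W_k)\quad\mbox{a.s.}
\end{array}
\end{equation}

We prove by downward induction that $(Z_n,\ldots,Z_k)$ is independent of
$\Gi_k$. This is trivial for $k=n$. Assume it for $k$. Since $M_k$ is
$\Gi_k$-measurable, we may condition on $(Z_n,\ldots,Z_k)$ and apply
(\ref{step}) with $x=Z_k$. We find that, given $(Z_n,\ldots,Z_k)$ and
$\Gi_{k-1}$, the variable $Z_{k-1}$ has law $K_k(Z_k,\cdot\,)$, and that
$\psi(Z_{k-1},W_{k-1})=\psi(Z_k,W_k)$ a.s. This completes the induction step
and proves (i)--(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:traj}]
Taking $t=0$ in (T1) gives duality in law. For the converse, equip $S$ and $R$
with Polish topologies that generate their $\sigma$-fields, taking the discrete
topology on $S$ if $S$ is countable. For a finite set
$J=\{0=t_0>t_1>\cdots>t_n\}$, apply Lemma~\ref{L:disc} with
$K_k=P_{t_{k-1}-t_k}$ and $L_k=Q_{t_{k-1}-t_k}$, and set
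\[
Y_{-t_k}:=W_k,\qquad X^{t_j,x}_{t_k}:=M_{k+1}\circ\cdots\circ M_j(x)
\qquad(0\leq k\leq j\leq n,\ x\in S).
\]
These variables have all the required properties at the times in $J$.

Fix an ultrafilter on the collection of all such $J$ that contains
$\{J:J\supset J_0\}$ for each $J_0$. Any finite family of the variables
$Y_{-t}$ and $X^{s,x}_t$ is defined for all large $J$, with one-dimensional
marginals that do not depend on $J$. Its joint laws are therefore tight, and
they converge weakly along the ultrafilter. The limits are consistent, so by
Kolmogorov's extension theorem they define a joint law of all the variables.
The finite-dimensional distributions of $Y$ and of each $X^{s,x}$ are preserved
in the limit, and so is (T2). For discrete $S$, the condition
``$X^{s,x}_t\neq z$ or $X^{s,x}_u=X^{t,z}_u$'' is closed, so the flow property
is preserved too.

Since $\psi$ is only measurable, (T1) needs an argument. Let $\alpha$ be the
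sum of the laws of $(X^{s,x}_t,Y_{-t})$ and $(x,Y_{-s})$. By (T2), this measure
is the same for all $J\ni s,t$ and for the limit. Given $\varepsilon>0$, choose
a bounded continuous $\psi'$ with $\int|\psi-\psi'|\,\di\alpha\leq\varepsilon$.
Then
\[
\E\big|\psi'(X^{s,x}_t,Y_{-t})-\psi'(x,Y_{-s})\big|\leq\varepsilon
\]
for all $J\ni s,t$, and hence in the limit. So in the limit the same
expectation with $\psi$ in place of $\psi'$ is at most $2\varepsilon$. This
proves (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fin}]
We recall the standard argument that $K$ is monotone (see, e.g.,
\cite{Mac24}). Let $B\in\Hi$ and $x\leq z$. If $1_B(x)=1_B(z)$, then
differentiating $P_t(x,B)\geq P_t(z,B)$ at $t=0$ gives $K(x,B)\geq K(z,B)$.
Otherwise $x\in B$ and $z\notin B$, so $K(x,B)\geq\frac12\geq K(z,B)$.

Thus $\{x:K(x,B)\geq U\}\in\Hi$. If $L(B,\cdot\,)$ denotes the law of this set,
then $K$ and $L$ are dual in law with respect to $\phi$. Apply
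Lemma~\ref{L:disc} with $K_k=K$ and $L_k=L$, let $(N_r)_{r\geq0}$ be an
independent Poisson process of rate $\lambda$, and put
\[
Y_r:=W_{N_r},\qquad\Xb_{s,t}:=M_{N_{-t}+1}\circ\cdots\circ M_{N_{-s}}.
\]
By part (i) of the lemma, $t\mapsto\Xb_{s,t}(x)$ jumps according to $K$ at the
times of a Poisson process of rate $\lambda$, so it has generator $G$. The flow
property is clear. Part (iii), applied to the countably many pairs $(n,x)$,
gives the second identity in (\ref{finflow}). Duality follows by taking
expectations.
\end{proof}

\subsection{Closed decreasing sets}\label{S:sets}

Assume (A) and fix a metric $\rho$ on $S$. For each $n\geq1$, the open sets
$O_z\cap\{x:\rho(x,z)<1/n\}$ with $z\in S$ cover $S$. Enumerate a countable
subcover, and let $\pi_nx$ be the point $z$ of the first of these sets that
contains $x$. This defines Borel maps $\pi_n$ with values in a countable set
$D\subset S$, such that $\pi_nx\ll x$ and $\pi_nx\to x$. Consequently, every
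nonincreasing upper semicontinuous $f:S\to[0,1]$ satisfies
\begin{equation}\label{approx}
f(\pi_nx)\geq f(x)\quad\mbox{and}\quad\lim_{n\to\infty}f(\pi_nx)=f(x)
\qquad(x\in S).
\end{equation}
For $a\in\{0,1\}^D$, define
$[a]:=S\setminus\bigcup_{d\in D:\,a(d)=0}O_d\in\Hi$. Then
$1_{[a]}(x)=\inf\{a(d):d\in D,\ d\ll x\}$ is jointly measurable in $(x,a)$.

\begin{lemma}[Encoding]\label{L:code}
If $a\in\{0,1\}^D$ is nonincreasing, then
\begin{equation}\label{alim}
1_{[a]}(x)=\lim_{n\to\infty}a(\pi_nx)\qquad(x\in S),
\end{equation}
and in particular $1_{[a]}\geq a$ on $D$. The map $B\mapsto1_B|_D$ is a
measurable isomorphism from $\Hi$ onto a Borel subset of $\{0,1\}^D$, with
inverse $a\mapsto[a]$. The function $\phi$ is jointly measurable.
\end{lemma}

\begin{proof}
If $x\in[a]$, then $a(\pi_nx)=1$ for all $n$. Otherwise $x\in O_d$ for some $d$
with $a(d)=0$. For large $n$ we then have $\pi_nx\in O_d$, so $\pi_nx\geq d$
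and $a(\pi_nx)=0$. This proves (\ref{alim}). Together with (\ref{approx}) for
$f=1_B$, it gives $[1_B|_D]=B$ for all $B\in\Hi$. The image of $\Hi$ is
therefore the Borel set $\{a:1_{[a]}|_D=a\}$, and the remaining claims follow.
\end{proof}

From now on, we identify $\Hi$ with its image in $\{0,1\}^D$.

\subsection{A martingale problem}

In this subsection we assume the hypotheses of Theorem~\ref{T:main} and its
condition (i). Weak continuity in $t$ implies that $P_t(x,\cdot\,)$ is jointly
measurable in $(t,x)$. Hence $P_t(x,B)$ is jointly measurable in $(t,x,B)$.

Let $0\in I\subset[0,\infty)$. We call an $\Hi$-valued process $(Y_t)_{t\in I}$,
with natural filtration $(\Fi_t)$, a \emph{solution} if
\begin{equation}\label{MP}
\P[x\in Y_u\,|\,\Fi_s]=P_{u-s}(x,Y_s)\quad\mbox{a.s.}
\qquad(x\in S,\ s,u\in I,\ s\leq u).
\end{equation}
The initial state may be random. By (\ref{approx}), applied to $1_{Y_u}$ and
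$P_{u-s}(\,\cdot\,,Y_s)$, it suffices to check (\ref{MP}) for $x\in D$. By
Fubini's theorem and the semigroup property, for each real $t\geq0$ and
$x\in S$,
\begin{equation}\label{mart}
\big(P_{t-r}(x,Y_r)\big)_{r\in I,\ r\leq t}\quad
\mbox{is a martingale with mean}\quad g(t,x):=\E[P_t(x,Y_0)].
\end{equation}
The function $g(t,\cdot\,)$ satisfies (\ref{approx}). Since $Y_0$ is closed,
the Portmanteau theorem and Fatou's lemma show that $g(\,\cdot\,,x)$ is upper
semicontinuous.

The bound in the next lemma depends on the solution only through its initial
law.

\begin{lemma}[Approximation from below and from the left]\label{L:key}
For $0\leq r<t$ and $z\ll x$, put
$e(r,z;t,x):=g(r,z)-g(t,x)+2P_{t-r}(x,S\setminus O_z)$. If $r\in I$, then
\begin{equation}\label{key}
\E\big|1_{Y_r}(z)-P_{t-r}(x,Y_r)\big|\leq e(r,z;t,x).
\end{equation}
If also $t\in I$, then the left-hand side equals $\E|1_{Y_r}(z)-1_{Y_t}(x)|$.
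Moreover,
\begin{equation}\label{small}
\limsup_{r\uparrow t}e(r,\pi_nx;t,x)\leq g(t,\pi_nx)-g(t,x)
\underset{n\to\infty}{\longrightarrow}0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta:=1_{Y_r}(z)-P_{t-r}(x,Y_r)$ and
$\varepsilon:=P_{t-r}(x,S\setminus O_z)$. If $z\in Y_r$, then $\Delta\geq0$. If
$z\notin Y_r$, then the decreasing set $Y_r$ is disjoint from $O_z$, so
$\Delta\geq-\varepsilon$. In both cases $|\Delta|\leq\Delta+2\varepsilon$, and
(\ref{key}) follows from (\ref{mart}). The second claim follows by conditioning
on $\Fi_r$, since $1_{Y_r}(z)$ is $\Fi_r$-measurable and $\{0,1\}$-valued.
Finally, $O_z$ is an open neighborhood of $x$, so $\varepsilon\to0$ as
$r\uparrow t$. The stated properties of $g$ now give (\ref{small}).
\end{proof}

Let $\Dy$ be the set of nonnegative dyadic rationals. The space
$\Omega:=(\{0,1\}^D)^{\Dy}$ is compact and metrizable, and it contains
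$\Hi^{\Dy}$ as a Borel subset. For $\omega\in\Omega$ and $q\in\Dy$, put
$Y_q(\omega):=[\omega_q]$. For $t\in[0,\infty)\setminus\Dy$, write
$t_n:=2^{-n}\lfloor2^nt\rfloor$ and put
\begin{equation}\label{ext}
\eta_t(x):=\limsup_{n\to\infty}P_{t-t_n}(x,Y_{t_n}),\qquad
Y_t:=\big[1_{\{\eta_t=1\}}|_D\big].
\end{equation}
Then $Y_t(\omega)$ is jointly measurable in $(t,\omega)$. It is a function of
the $Y_q(\omega)$ with $q\in\Dy$ and $q\leq t$.

\begin{lemma}[Dyadic times suffice]\label{L:ext}
If $(Y_q)_{q\in\Dy}$ is a solution, then so is its extension $(Y_t)_{t\geq0}$
defined by (\ref{ext}). Conversely, every solution $(Y'_t)_{t\geq0}$ satisfies
$Y'_t=Y_t(Y'|_{\Dy})$ a.s.\ for each $t\geq0$.
\end{lemma}

\begin{proof}
Let $t\notin\Dy$. By (\ref{mart}), the $\limsup$ in (\ref{ext}) is a limit,
a.s.\ and in $L^1$. By Lemma~\ref{L:key}, $\eta_t(x)$ is an $L^1$-limit of
indicators, so it is a.s.\ $\{0,1\}$-valued. The function $\eta_t$ is
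nonincreasing by condition (i) of Theorem~\ref{T:main}. So (\ref{alim}) gives
\[
1_{Y_t}(x)=\lim_{n\to\infty}\eta_t(\pi_nx)\geq\eta_t(x)\quad\mbox{a.s.}
\]
Both sides have mean $g(t,x)$, and hence $1_{Y_t}(x)=\eta_t(x)$ a.s. Together
with (\ref{mart}), this proves (\ref{MP}) for $s\in\Dy$ and all real $u\geq s$.
For $s\notin\Dy$ and $u\geq s$, it follows that
\[
\P[x\in Y_u\,|\,\Fi_{s_n}]=P_{u-s_n}(x,Y_{s_n})
=\E[P_{u-s}(x,Y_s)\,|\,\Fi_{s_n}].
\]
The $\sigma$-fields $\Fi_{s_n}$ generate $\Fi_s$, so letting $n\to\infty$
proves (\ref{MP}).

For the converse, apply the above to $Y'|_{\Dy}$. By (\ref{MP}) for $Y'$ and
martingale convergence, $\eta_t(x)$ is the conditional probability of
$\{x\in Y'_t\}$ given $(Y'_q)_{q\in\Dy,\,q<t}$. Being $\{0,1\}$-valued, it equals
$1_{Y'_t}(x)$ a.s. Using this for all $x\in D$ proves the claim.
\end{proof}

Let $\mathcal M$ be the compact metrizable space of probability laws on
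$\Omega$. For $B\in\Hi$, let $\Ci(B)\subset\mathcal M$ be the set of laws of
solutions $(Y_q)_{q\in\Dy}$ with $Y_0=B$. Explicitly, $\mu\in\Ci(B)$ if and
only if
\begin{equation}\label{conds}
\mu(\Hi^{\Dy})=1,\qquad\int\omega_0(d)\,\di\mu=1_B(d),\qquad
\int\Phi\cdot\big(\omega_u(d)-P_{u-s}(d,Y_s)\big)\,\di\mu=0
\end{equation}
for all $d\in D$, all $s\leq u$ in $\Dy$, and all finite (possibly empty)
products $\Phi$ of coordinates $\omega_q(d')$ with $q\leq s$. These are
countably many Borel conditions, so $\{(B,\mu):\mu\in\Ci(B)\}$ is a Borel set.

\begin{lemma}[Existence and compactness]\label{L:comp}
For each $B\in\Hi$, the set $\Ci(B)$ is nonempty and compact.
\end{lemma}

\begin{proof}
Let $\mu_n$ be laws on $\Hi^{\Dy}$ under which $(Y_q)_{q\in2^{-n}\N}$ is a
solution started in $B$. We claim that each weak limit point $\mu$ of $(\mu_n)$
lies in $\Ci(B)$.

Under $\mu$, each $\omega_q$ is a.s.\ nonincreasing and $\omega_q(d)$ has mean
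$g(q,d)=P_q(d,B)$, since these conditions are closed. By Lemma~\ref{L:code},
$1_{Y_q}(x)$ has mean $\lim_kg(q,\pi_kx)=g(q,x)$ for all $x\in S$, and
$1_{Y_q}\geq\omega_q$ on $D$. Comparing means, we see that
$1_{Y_q}|_D=\omega_q$ a.s. So the first two conditions in (\ref{conds}) hold.

For the third condition, put
\[
V_k(\omega):=\int P_{u-s}(d,\di z)\,\omega_s(\pi_kz).
\]
This is a countable convex combination of coordinates, and hence a continuous
function on $\Omega$. For $\nu=\mu$, and for $\nu=\mu_n$ with $s\in2^{-n}\N$,
formula (\ref{approx}) gives
\[
\int\big|V_k-P_{u-s}(d,Y_s)\big|\,\di\nu
=\int P_{u-s}(d,\di z)\big(g(s,\pi_kz)-g(s,z)\big).
\]
The right-hand side does not depend on $\nu$ and tends to zero as
$k\to\infty$. So the third condition in (\ref{conds}), which holds for $\mu_n$
when $n$ is large, passes to the limit. This proves the claim.

The claim shows that $\Ci(B)$ is closed. To see that it is nonempty, let
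$h:=2^{-n}$, take independent uniform variables $U_j$, and consider the
evolving sets
\[
Y_0:=B,\qquad Y_{(j+1)h}:=\{x:P_h(x,Y_{jh})\geq U_j\}.
\]
They lie in $\Hi$ by condition (i) of Theorem~\ref{T:main}. They satisfy
(\ref{MP}) for $u=s+h$, and hence on all of $h\N$ by iteration. Extend this
process to $\Dy$ as a step function, let $\mu_n$ be its law, and apply the
claim.
\end{proof}

\begin{lemma}[One-dimensional distributions]\label{L:marg}
Let $B\in\Hi$.
\begin{enumerate}
\item For each $t\geq0$ and finite $F\subset D$, the map
$\mu\mapsto\mu[F\subset Y_t]$ is continuous on $\Ci(B)$.
\item If $\mu,\mu'\in\Ci(B)$ give the same law to $Y_t$ for almost every $t$,
then they do so for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $t>0$. By Lemmas~\ref{L:key} and \ref{L:ext}, for all
$\mu\in\Ci(B)$ and $r<t$,
\[
\big|\mu[F\subset Y_t]-\mu[\pi_nF\subset Y_r]\big|
\leq\sum_{x\in F}e(r,\pi_nx;t,x).
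\]
By (\ref{small}), the right-hand side is as small as we like if we first take
$n$ large and then $r$ close to $t$. For $r\in\Dy$, we have
$\mu[\pi_nF\subset Y_r]=\int\prod_{x\in F}\omega_r(\pi_nx)\,\di\mu$, which is
continuous in $\mu$. This proves (i). For (ii), choose $r$ among the times at
which the two laws agree, and note that the probabilities of the events
$\{F\subset Y_t\}$ determine the law of $Y_t$.
\end{proof}

\subsection{Selection of a Markov dual}\label{S:select}

We use the following case of the Arsenin--Kunugui theorem
\cite[Theorem~18.18]{Kec95}. Let $E$ be standard Borel, let $E'$ be Polish,
and let $\Gamma\subset E\times E'$ be a Borel set whose sections
$\{y:(x,y)\in\Gamma\}$ are compact. Then the projection of $\Gamma$ on $E$ is
Borel, and $\Gamma$ contains the graph of a Borel map defined on this
projection.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Conditions (ii) and (iii) are equivalent by Theorem~\ref{T:traj} and
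Lemma~\ref{L:code}. Under (ii), we have
$P_t(x,B)=\int Q_t(B,\di C)\,1_C(x)$. This is nonincreasing in $x$, and it is
upper semicontinuous by Fatou's lemma. It remains to prove that (i) implies
(ii).

\emph{Step 1: the selection.} Let $(\lambda_k,F_k)_{k\geq1}$ enumerate the
pairs consisting of a positive integer and a finite subset of $D$, and put
\[
J_k(\mu):=\int_0^\infty e^{-\lambda_kt}\mu[F_k\subset Y_t]\,\di t.
\]
Each $J_k$ is Borel on $\mathcal M$. By Lemma~\ref{L:marg}(i) and dominated
convergence, it is continuous on each $\Ci(B)$. Let $\Ci_0(B):=\Ci(B)$, and let
$\Ci_k(B)$ be the set of maximizers of $J_k$ in $\Ci_{k-1}(B)$. By
Lemma~\ref{L:comp}, these sets and their intersection $\Ci_\infty(B)$ are
nonempty and compact.

The sets $\Gamma_k:=\{(B,\mu):\mu\in\Ci_k(B)\}$ are Borel. Indeed, suppose that
$\Gamma_{k-1}$ is Borel and let $v_k(B):=\max_{\Ci_{k-1}(B)}J_k$. Then
$\{v_k\geq c\}$ is the projection of $\Gamma_{k-1}\cap\{J_k\geq c\}$, which is a
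Borel set with compact sections. So $v_k$ is Borel, and hence so is $\Gamma_k$.
Applying the cited theorem to $\bigcap_k\Gamma_k$, we obtain a Borel map
$B\mapsto\mu_B\in\Ci_\infty(B)$. Define kernels on $\Hi$ by
\[
Q_t(B,\cdot\,):=\mu_B[Y_t\in\cdot\,]\qquad(t\geq0).
\]
Then $Q_0$ is the identity. By Lemma~\ref{L:ext}, formula (\ref{dual}) holds
with $\psi=\phi$. It remains to prove the semigroup property.

\emph{Step 2: conditioning and restarting.} Fix $B\in\Hi$ and $s\geq0$. Under
$\mu_B$, the shifted process $(Y_{s+t})_{t\geq0}$ is a solution. Let $\nu_C$ be a
regular conditional law of $(Y_{s+q})_{q\in\Dy}$ given $Y_s=C$. By (\ref{MP}),
each of the countably many conditions (\ref{conds}) holds for the pair
$(C,\nu_C)$ for $Q_s(B,\cdot\,)$-almost every $C$. Thus $\nu_C\in\Ci(C)$ for
almost every $C$. By the second part of Lemma~\ref{L:ext},
\begin{equation}\label{cond}
\mu_B[Y_{s+t}\in\cdot\,]=\int Q_s(B,\di C)\,\nu_C[Y_t\in\cdot\,]\qquad(t\geq0).
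\end{equation}

Next, sample $\omega$ from $\mu_B$ and, given $\omega$, sample $\omega'$ from
$\mu_{Y_s(\omega)}$. Set $Y'_t:=Y_t(\omega)$ for $t\leq s$ and
$Y'_{s+t}:=Y_t(\omega')$ for $t>0$. The process $Y'$ satisfies (\ref{MP}) for
pairs of times in $[0,s]$ and for pairs in $[s,\infty)$. For the remaining
pairs, (\ref{MP}) follows by conditioning at time $s$ and using (\ref{mart}).
So the law $\mu'$ of $Y'|_{\Dy}$ lies in $\Ci(B)$. By Lemma~\ref{L:ext}, the
laws of $Y_t$ under $\mu'$ and $\mu_B$ agree for $t\leq s$, and
\begin{equation}\label{restart}
\mu'[Y_{s+t}\in\cdot\,]=\int Q_s(B,\di C)\,\mu_C[Y_t\in\cdot\,]
=Q_sQ_t(B,\cdot\,)\qquad(t\geq0).
\end{equation}
Subtracting (\ref{cond}) from (\ref{restart}) gives
\begin{equation}\label{diff}
J_k(\mu')-J_k(\mu_B)
=e^{-\lambda_ks}\int Q_s(B,\di C)\big(J_k(\mu_C)-J_k(\nu_C)\big).
\end{equation}

\emph{Step 3: the semigroup property.} We show by induction on $k$ that
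$\mu'\in\Ci_k(B)$ and that $\nu_C\in\Ci_k(C)$ for almost every $C$. The case
$k=0$ is Step~2. If the claim holds for $k-1$, then by maximality the left-hand
side of (\ref{diff}) is nonpositive, while the integrand on the right is almost
everywhere nonnegative. So both vanish, which is the claim for $k$.

It follows that $J_k(\mu')=J_k(\mu_B)$ for all $k$. A bounded measurable
function is determined almost everywhere by its Laplace transform at the
positive integers. Hence $Y_t$ has the same law under $\mu'$ and $\mu_B$ for
almost every $t$, and by Lemma~\ref{L:marg}(ii) for every $t$. In view of
(\ref{restart}), this says that $Q_sQ_t(B,\cdot\,)=Q_{s+t}(B,\cdot\,)$.
\end{proof}

\subsection{The counterexamples}\label{S:counter}

\begin{proof}[Proof of Proposition~\ref{P:two}]
Suppose that such variables exist. For $x$ in the lower diamond,
\[
P_t(x,\cdot\,)=e^{-t}\delta_x+te^{-t}K(x,\cdot\,)
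+(1-e^{-t}-te^{-t})\delta_{\hat1}.
\]
In particular, a.s.\ $X^a\neq\hat a$ and $X^1\neq\hat b$. The complements of
$B_1$ and $B_2$ are $\{\hat b,\hat1\}$ and $\{\hat a,\hat1\}$. Since $Y^1$ and
$Y^2$ are decreasing, if $X^x$ lies in one of these complements, then so does
$X^z$ for all $z\geq x$.

If $X^0=\hat a$, then $X^a,X^b\in\{\hat a,\hat1\}$. Hence $X^a=\hat1$, and
therefore $X^1=\hat1$. If $X^b=\hat b$, then $X^1\in\{\hat b,\hat1\}$, and again
$X^1=\hat1$. These two events are a.s.\ disjoint, because the first forces
$X^b\neq\hat b$. Consequently
\[
te^{-t}=P_t(0,\hat a)+P_t(b,\hat b)\leq P_t(1,\hat1)=\tfrac12te^{-t}+O(t^2),
\]
which is false for small $t>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:none}]
Suppose that $Y$ is such a dual, started in $y$, with natural filtration
$(\Fi_r)$. By duality, $\psi(\top,Y_r)=0$ a.s.\ for each $r$. For $x\in\T$, the
Markov property and duality then give
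\[
N^x_r:=\E[\psi(x,Y_1)\,|\,\Fi_r]=e^{-\kappa_{1-r}(x)}\,\psi(x+1-r,Y_r)
\qquad(0\leq r\leq1).
\]
In particular, $N^x_0=e^{-1}$.

Let $C\subset\T$ be the support of $\kappa$, and put
$C_x:=\{r\in[0,1]:x+1-r\in C\}$. If $[r,r']$ is disjoint from $C_x$, then $N^x_r$
and $N^x_{r'}$ take values in the same two-point set. By the martingale
property, they are then a.s.\ equal.

For each $n$, the set $C-C$ is covered by $3^n$ arcs of length $5^{-n}$, so it
has Lebesgue measure zero. If $x-x'\notin C-C$, then the compact sets $C_x$ and
$C_{x'}$ are disjoint. On each interval of a fine enough partition of $[0,1]$,
the increment of $N^x$ or that of $N^{x'}$ therefore vanishes. By orthogonality
of martingale increments,
\[
\E[\psi(x,Y_1)\psi(x',Y_1)]=N^x_0N^{x'}_0=e^{-2}
\qquad\mbox{for almost every }(x,x')\in\T^2.
\]
So for each arc $A$, the variable $\int_A\psi(x,Y_1)\,\di x$ has mean
$e^{-1}|A|$ and variance zero. Using all arcs with rational endpoints, we
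conclude that a.s., $\psi(\,\cdot\,,Y_1)=e^{-1}$ almost everywhere on $\T$. This
is impossible for a $\{0,1\}$-valued function.
\end{proof}

\subsection{Additive representability}\label{S:addproof}

\begin{proof}[Proof of Lemma~\ref{L:pair}]
Let $\psi(x,y):=1_{\{x\cap y=\emptyset\}}$. Both $G\psi(\,\cdot\,,y)(x)$ and
$H\psi(x,\cdot\,)(y)$ vanish if $x$ or $y$ is empty. Otherwise, both are given by
\[
\begin{array}{l|ccc}
&y=\{1\}&y=\{2\}&y=\{1,2\}\\ \hline
x=\{1\}&1&-1&0\\
x=\{2\}&-1&1&0\\
x=\{1,2\}&1&0&0
\end{array}
\]
In matrix notation, $G\psi=\psi H^{\sf T}$. Exponentiating gives (\ref{dual}).

Suppose that (\ref{rep}) holds with additive maps, and let $m$ be a map other
than the identity with $r_m>0$. It can only make jumps that $G$ allows. So it
sends singletons to singletons, and $m(\{1,2\})\neq\{1\}$. By additivity, $m$
either interchanges the two sites or sends every nonempty set to $\{2\}$. The
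jump $\{2\}\mapsto\{1\}$ forces the first map to have rate one. The jump
$\{1,2\}\mapsto\{2\}$ forces the second map to have rate one. But then the jump
$\{1\}\mapsto\{2\}$ has rate two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:add}]
The implication (ii)$\Rightarrow$(i) is known. If $X$ has a dual, then
$P_t(x,\{y\}^\downarrow)=Q_t(y,\{x\}^\uparrow)$ is nonincreasing in $x$ and
equals one at $x=0$. On a totally ordered set, this means that $X$ is monotone
with trap $0$. Such a process is additively representable by
\cite[Section~3.1]{SS18}.

Now let $a,b\in S$ be incomparable, and let $S_0$ be the lattice of subsets of
$\{1,2\}$. Let $\iota:S_0\to S$ send $\emptyset,\{1\},\{2\},\{1,2\}$ to
$0,a,b,a\vee b$. Define $p:S\to S_0$ by
\[
1\in p(x)\iff x\not\leq b,\qquad2\in p(x)\iff x\not\leq a.
\]
Both maps are additive, and $p\circ\iota$ is the identity.

Call a probability kernel between finite lattices \emph{dualizable} if it maps
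each function $1_{\{y\}^\downarrow}$ to a convex combination of such functions.
This property is preserved under composition. Additive maps have it, since
$m^{-1}(\{y\}^\downarrow)$ is decreasing, contains $0$, and is closed under
joins, and so is of the form $\{z\}^\downarrow$. With $G$ and $H$ as in
(\ref{pair}), the kernel $K:=1+G/2$ is dualizable. This follows from
$G\psi=\psi H^{\sf T}$, because $1+H/2$ is a probability kernel and
$\psi(x,y)=1_{\{x\subset y^{\rm c}\}}$.

Hence $\tilde Kf:=(K(f\circ\iota))\circ p$ defines a dualizable kernel on $S$.
That is, there is a probability kernel $\tilde L$ with
$\tilde K1_{\{y\}^\downarrow}=\sum_z\tilde L(y,z)1_{\{z\}^\downarrow}$. So the
processes with generators $\tilde K-1$ and $\tilde L-1$ are dual with respect to
$1_{\{x\leq y\}}$.

Suppose that $\tilde K-1$ has the form (\ref{rep}) with additive maps. Applying
it to $f\circ p$ and composing with $\iota$ gives
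\[
\tfrac12Gf=\sum_mr_m\big(f\circ(p\circ m\circ\iota)-f\big)
\qquad(f:S_0\to\R).
\]
The maps $p\circ m\circ\iota$ are additive, so this contradicts
Lemma~\ref{L:pair}.
\end{proof}

\end{document}
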